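\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathbf P}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\title{The face lattice of the residue polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini, Esteves and Garcez proved that the level structures on a graph map onto the faces of its residue polytope. We determine the fibers of this map and all the inclusions between faces. The faces are in bijection with the residue spaces, and with an explicit family of preorders built from fundamental cycles. We then prove two converses. Two graphs have isomorphic residue polytopes, as lattice polytopes, if and only if their blocks agree up to switching the ends of two-edge cuts. For simple graphs, an isomorphism of abstract face lattices already forces the same conclusion. In particular, a $3$-connected simple graph is determined by the poset of its residue spaces.
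\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $G=(V,E)$ is a finite graph on $n$ vertices, possibly with loops and parallel edges, and $\kk$ is a field. For $I\subseteq V$, we write $g(I)$ for the genus (first Betti number) of the induced subgraph $G[I]$, and we put $g\coloneqq g(V)$. Each edge carries two opposite arrows $a,\bar a$, and $\E$ is the set of all arrows. A \emph{level structure} is an ordered partition $\pi=(\pi_1,\dots,\pi_r)$ of $V$. Its level function $h=h_\pi$ takes the value $m$ on $\pi_m$. We set $V_{\le m}\coloneqq\pi_1\cup\dots\cup\pi_m$ and $V_{<m}\coloneqq V_{\le m-1}$.

Following \cite{AEG}, the \emph{residue space} $\GG_\pi\subseteq\kk^{\E}$ is cut out by these equations:
\begin{enumerate}[label=(R\arabic*)]
\item $\psi_a=0$ if the tail of $a$ has smaller level than its head;
\item the $\psi_a$ with tail $v$ add up to zero, for each $v\in V$;
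\item $\psi_a+\psi_{\bar a}=0$ if both ends of $a$ have the same level;
\item the $\psi_a$ with tail in $\pi_m$ and head in $\Xi$ add up to zero, for each $m$ and each connected component $\Xi$ of $G[V_{<m}]$.
\end{enumerate}
Let $\mu_\pi(I)$ be the dimension of the subspace of $\GG_\pi$ supported on the arrows with tail in $I$. With $q(I)\coloneqq\sum_{v\in I}q_v$, the polytope attached to $\pi$ is
\[
\PP_\pi\coloneqq\bigl\{q\in\R^V \bigm| q(V)=\dim\GG_\pi,\ \ q(I)\ge\mu_\pi(I)\text{ for all }I\subseteq V\bigr\}.
\]
The level structure with one part gives the \emph{residue polytope}
\[
\PP(G)=\bigl\{q\in\R^V\bigm| q(V)=g,\ \ q(I)\ge g(I)\text{ for all }I\subseteq V\bigr\}.
\]
We denote by $F_I$ its face $q(I)=g(I)$. The torus $\mathbf G_m^V$ acts on $\kk^\E$ by scaling each coordinate according to its tail. We call $\GG_\pi$ a \emph{degeneration} of $\GG_{\pi'}$ if $\GG_\pi=\lim_{t\to0}(t^{-d_v})_{v\in V}\cdot\GG_{\pi'}$ for some $d\in\Z^V$.

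The main theorem of \cite{AEG} says that $\pi\mapsto\PP_\pi$ maps onto the nonempty faces of $\PP(G)$, and that $\PP_\pi\subseteq\PP_{\pi'}$ when $\pi'$ coarsens $\pi$. The map is far from injective, and coarsening is not necessary for an inclusion. Our first theorem gives the exact conditions.

Let $T$ be a spanning forest, by which we always mean a maximal one. For $e\in E\setminus T$, let $C_e\subseteq V$ be the vertex set of its fundamental cycle. The \emph{foot} $M_e(\pi)$ is the set of vertices of $C_e$ at which $h_\pi|_{C_e}$ is largest. We call $T$ \emph{adapted} to $\pi$ if each $M_e(\pi)$ contains an end of $e$. This means that $T$ restricts to a spanning forest of each $G[V_{\le m}]$, so adapted forests exist.

More generally, take any spanning forest $T$ and any sets $M_e\subseteq C_e$, each containing an end of $e$. We call \emph{cycle preorder} the preorder on $V$ generated by the relations
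\begin{equation}\label{eq:preorder}
u\preceq v\qquad\text{for }e\in E\setminus T,\quad u\in C_e,\quad v\in M_e .
\end{equation}
We write $\preceq_\pi$ for the one given by an adapted forest and its feet. The \emph{classes} of a preorder are those of the equivalence relation $u\preceq v\preceq u$. A graph is \emph{$2$-edge-connected} if it is connected and has no bridge; a single vertex qualifies.

\begin{thm}\label{thm:faces}
Let $\pi$ be a level structure and $T$ a spanning forest adapted to it.
\begin{enumerate}
\item For each level structure $\pi'$, we have
\begin{align*}
\PP_\pi\subseteq\PP_{\pi'}&\iff M_e(\pi)\subseteq M_e(\pi')\text{ for all }e\notin T\iff\GG_\pi\text{ is a degeneration of }\GG_{\pi'},\\
\PP_\pi=\PP_{\pi'}&\iff M_e(\pi)=M_e(\pi')\text{ for all }e\notin T\iff\GG_\pi=\GG_{\pi'}.
\end{align*}
\item The assignment $\PP_\pi\mapsto{\preceq_\pi}$ is a well-defined isomorphism from the poset of nonempty faces of $\PP(G)$ to the poset of cycle preorders, both ordered by inclusion. The dimension of $\PP_\pi$ is $n$ minus the number of classes of $\preceq_\pi$.
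\item If $G$ is $2$-edge-connected, then $I\mapsto F_I$ is a bijection from the sets $\emptyset\ne I\subsetneq V$ with $G[I]$ $2$-edge-connected and $G-I$ connected onto the facets of $\PP(G)$.
\end{enumerate}
\end{thm}

We next ask how much of $G$ can be recovered from $\PP(G)$. A \emph{block} is a connected loopless graph with at least two edges and no cut vertex. The blocks of $G$ are its maximal subgraphs of this kind; loops and bridges are not counted. Suppose that exactly two edges $a_1b_1$ and $a_2b_2$ of a block join a set $A\ni a_1,a_2$ to its complement. The \emph{switch} at this cut replaces them by $a_1b_2$ and $a_2b_1$. Two graphs are \emph{switch equivalent} if their blocks can be matched so that each block becomes isomorphic to its mate after a sequence of switches. An isomorphism of lattice polytopes is an affine bijection which identifies the integer points of their affine hulls.

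\begin{thm}\label{thm:lattice}
For any two graphs $G$ and $G'$, the lattice polytopes $\PP(G)$ and $\PP(G')$ are isomorphic if and only if $G$ and $G'$ are switch equivalent.
\end{thm}

Our main result is that for simple graphs, neither the lattice nor the affine structure is needed.

\begin{thm}\label{thm:rigid}
For simple graphs $G$ and $G'$, the face lattices of $\PP(G)$ and $\PP(G')$ are isomorphic if and only if $G$ and $G'$ are switch equivalent. If $G$ and $G'$ are moreover blocks, each isomorphism of face lattices is induced by a bijection $V\to V'$ which carries $\PP(G)$ onto $\PP(G')$.
\end{thm}

A $3$-edge-connected simple block, for instance a $3$-connected simple graph, admits no switch. By Theorems~\ref{thm:faces} and~\ref{thm:rigid}, it is thus determined among simple blocks by the abstract poset of its residue spaces under degeneration, and the two have the same automorphism group. Theorem~\ref{thm:rigid} is false without simplicity; see Remark~\ref{rem:sharp}.

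To prove Theorem~\ref{thm:faces}, we truncate the fundamental cycles to their feet and obtain a basis of $\GG_\pi$. The other two theorems rest on Proposition~\ref{prop:switch}, which recovers a block from the normal fan of its polytope once the coordinates are known. It then remains to recognize the facets $q_v=0$ among all facets. With the lattice at hand, a counting argument does this. With only the face lattice, we use an induction that runs through the facets which are not products.

\subsection{Earlier work}
The equations (R4) are the global residue conditions of \cite{BCGGM}. The equality $\dim\GG_\pi=g$, the surjection onto the faces, and the degeneration of $\GG_{\pi'}$ to $\GG_\pi$ for a coarsening $\pi'$ of $\pi$ are Theorems 1.1, 1.2 and 6.1 of \cite{AEG}. They reappear in Section~\ref{sec:faces}, with short proofs. Encoding the faces of a base polytope by preorders is standard \cite{Fuj,PRW}; what Theorem~\ref{thm:faces} adds is to say which preorders occur, and that the face determines the residue space.

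For connected $G$, the integer points of $\PP(G)$ are the break divisors of \cite{MZ,ABKS}. These are the integer points of a trimmed graphical zonotope \cite[Prop.~2.1]{KRT}, and, after a reflection, hypertrees in the sense of \cite{Kal}; see \cite[Prop.~2.10]{KLT}. Vertigan and Whittle \cite{VW} determined when two hypergraphs have the same polymatroid. The fact that two blocks with the same function $g(\cdot)$ differ by switches falls within the scope of their theorem, and we do not claim it as new. We need, and prove, a version with a weaker hypothesis. Switches also occur in the Torelli theorem for stable curves \cite{CV}, as part of C1-equivalence.

The closest precedent we know for Theorem~\ref{thm:rigid} is the reconstruction of matroid polytopes from their graphs \cite{PS}. It does not apply here, as residue polytopes are in general not matroid polytopes.

\section{Tight sets}\label{sec:tight}

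Let $c(I)$ be the number of components of $G[I]$, and $e(A,B)$ the number of edges between disjoint sets $A$ and $B$. Put
\begin{equation}\label{eq:defect}
\begin{split}
\delta(I,J)&\coloneqq g(I\cup J)+g(I\cap J)-g(I)-g(J)\\
&\;=e(I\setminus J,J\setminus I)+c(I\cup J)+c(I\cap J)-c(I)-c(J).
\end{split}
\end{equation}
This is the codimension of $H_1(G[I])+H_1(G[J])$ in $H_1(G[I\cup J])$. Hence $\delta\ge0$, that is, $g(\cdot)$ is supermodular. Furthermore,
\begin{equation}\label{eq:cross}
\delta(I,J)>0\quad\text{if an edge between $I\setminus J$ and $J\setminus I$ lies on a cycle of $G[I\cup J]$.}
\end{equation}
The pair $(I,J)$ is \emph{modular} if $\delta(I,J)=0$. A set $I$ is \emph{tight} at $q\in\PP(G)$ if $q\in F_I$.

We use the greedy theorem for supermodular functions \cite{Edm,Fuj} in the following form. If $d\in\R^V$ has level sets $\pi_1,\dots,\pi_r$, listed by increasing value, then $\langle d,\cdot\rangle$ is maximal on $\PP(G)$ exactly at the points where all the $V_{\le m}$ are tight. A total order $v_1,\dots,v_n$ with initial segments $S_i$ thus gives a vertex, with coordinates $q_{v_i}=g(S_i)-g(S_{i-1})$, and all vertices arise in this way. In particular, vertices are integral, and each chain of subsets is tight at some vertex.

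\begin{lemma}\label{lem:modular}
The faces $F_I$ and $F_J$ meet if and only if $(I,J)$ is modular. A set $I$ is tight at the vertex given by a total order if and only if all the pairs $(I,S_i)$ are modular.
\end{lemma}

\begin{proof}
At a point of $F_I\cap F_J$ we have $g(I)+g(J)=q(I\cup J)+q(I\cap J)\ge g(I\cup J)+g(I\cap J)$. Conversely, if $(I,J)$ is modular, then $I$ and $J$ are tight wherever $I\cap J$ and $I\cup J$ are. This proves the first claim and one half of the second. If all the $(I,S_i)$ are modular, then $q_{v_i}=g(I\cap S_i)-g(I\cap S_{i-1})$ for $v_i\in I$, and these add up to $g(I)$.
\end{proof}

\begin{lemma}\label{lem:blocks}
As a lattice polytope, $\PP(G)$ is isomorphic to the product of the $\PP(B)$ over the blocks $B$ of $G$.
\end{lemma}

\begin{proof}
Apart from the loops, $g(\cdot)$ is the sum of the genus functions of the blocks. By the greedy theorem, $\PP(G)$ is an integer translate of the Minkowski sum of the $\PP(B)$. Choose a spanning tree in each block. The vectors $\one_u-\one_v$ given by the edges of one tree form a basis of the lattice of vectors in $\Z^{V(B)}$ with sum zero. The trees together form a forest, so all these vectors are part of a basis of $\Z^V$.
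\end{proof}

\section{Fundamental cycles and proof of Theorem~\ref{thm:faces}}\label{sec:faces}

Fix $\pi$ and an adapted forest $T$. Let $G_m$ be obtained from $G[V_{\le m}]$ by shrinking each component of $G[V_{<m}]$, with all its edges, to a vertex. A \emph{flow} is an antisymmetric function on arrows whose values add up to zero at each vertex.

\subsection{A basis of the residue space}
For $e\notin T$, take the unit flow around its fundamental cycle, in either direction. Let $b_e(\pi)$ be obtained from it by setting to zero the coordinates of the arrows with tail outside $M_e(\pi)$.

\begin{prop}\label{prop:basis}
The $b_e(\pi)$ form a basis of $\GG_\pi$. Moreover,
\begin{equation}\label{eq:mu}
\mu_\pi(I)=\sum_{m}\Bigl(g\bigl(V_{<m}\cup(I\cap\pi_m)\bigr)-g(V_{<m})\Bigr),
\end{equation}
and $\PP_\pi$ is the face of $\PP(G)$ on which all the $V_{\le m}$ are tight.
\end{prop}

\begin{proof}
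Each of the equations (R1)--(R4) involves tails of one level only, so $\GG_\pi$ is a direct sum over the levels. The summand of level $m$ is identified with the space of flows on $G_m$. Indeed, each edge of $G_m$ has an end in $\pi_m$, (R3) is antisymmetry, (R2) is conservation on $\pi_m$, and (R4) is conservation at the shrunk vertices. As $T$ is adapted, it induces a spanning forest of $G_m$. The remaining edges of $G_m$ are the $e\notin T$ with $M_e(\pi)\subseteq\pi_m$, and their fundamental flows correspond to the $b_e(\pi)$. This gives the basis. The $m$-th term of \eqref{eq:mu} is the genus of $G_m-(\pi_m\setminus I)$, whence the formula.

By supermodularity, the $m$-th term is at least $g(I\cap V_{\le m})-g(I\cap V_{<m})$. So $\mu_\pi(I)\ge g(I)$ and $\PP_\pi\subseteq\PP(G)$. Since $\mu_\pi(V\setminus V_{\le m})=g-g(V_{\le m})$, each $V_{\le m}$ is tight on $\PP_\pi$. Conversely, if all the $V_{\le m}$ are tight at $q\in\PP(G)$, then $q(I\cap\pi_m)$ is at least the $m$-th term of \eqref{eq:mu}, and so $q\in\PP_\pi$.
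\end{proof}

\subsection{Ideals}
An \emph{ideal} of a preorder is a set $I$ such that $u\preceq v\in I$ implies $u\in I$. For \eqref{eq:preorder}, this says that $I$ contains $C_e$ whenever it meets $M_e$.

\begin{lemma}\label{lem:point}
For each cycle preorder, there is a point of $\PP(G)$ whose tight sets are exactly its ideals.
\end{lemma}

\begin{proof}
Let the preorder be given by a forest $T$ and sets $M_e$. Pick an end $v_e\in M_e$ of each $e\notin T$ and put $q^0\coloneqq\sum_e\one_{v_e}$. Then
\[
q^0(I)\ \ge\ \#\{e\notin T\mid e\text{ has both ends in }I\}\ \ge\ g(I),
\]
with equality throughout if and only if $v_e\in I$ implies $C_e\subseteq I$. For small $\varepsilon>0$, put
\[
q\coloneqq q^0+\varepsilon\sum_{e\notin T}\sum_{u\in M_e}(\one_u-\one_{v_e}).
\]
The strict inequalities at $q^0$ remain strict. If $I$ is tight at $q^0$, each term $\one_u-\one_{v_e}$ has nonnegative sum over $I$, and the sum is positive exactly when $u\in I$ and $v_e\notin I$. Hence $q\in\PP(G)$, and its tight sets are the ideals.
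\end{proof}

\begin{prop}\label{prop:ideals}
The sets which are tight on all of $\PP_\pi$ are the ideals of $\preceq_\pi$. The polytope $\PP_\pi$ is the product, over the classes $K$ of $\preceq_\pi$, of polytopes of dimension $|K|-1$ in $\R^K$. Each class lies in a single level, and the classes in $\pi_m$ form the finest partition of $\pi_m$ such that no cycle of $G_m$ meets two parts.
\end{prop}

\begin{proof}
The $V_{\le m}$ are ideals, so the point $q$ of Lemma~\ref{lem:point} lies in $\PP_\pi$. Thus a set tight on $\PP_\pi$ is an ideal. Conversely, each foot is contained in a given ideal $I$ or is disjoint from it. The basis then shows that $\mu_\pi(I)+\mu_\pi(V\setminus I)=g$. So the sum of the coordinates in $I$ is constant on $\PP_\pi$, equal to its value $g(I)$ at $q$.

The affine hull of a face is cut out by its tight sets. The indicator vectors of the ideals span the same space as those of the classes, so $\dim\PP_\pi=\sum_K(|K|-1)$. Each foot lies in a class. Hence $\GG_\pi$ is a direct sum over the classes, $\mu_\pi(I)=\sum_K\mu_\pi(I\cap K)$, and $\PP_\pi$ is a product as claimed.

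The function $h$ is nondecreasing for $\preceq_\pi$, and a generating relation between vertices of equal level has both of them in one foot. So the classes form the finest partition of $V$ which divides no foot, and the feet in $\pi_m$ come from cycles of $G_m$. Finally, consider the flow around any cycle of $G_m$. Its component in the summand of a class is a flow supported on the same cycle, so it is zero or the whole flow. Therefore the cycle meets only one class in $\pi_m$.
\end{proof}

From now on, we speak of the \emph{classes of a face}.

\subsection{Proof of Theorem~\ref{thm:faces}}
(2) By Proposition~\ref{prop:basis} and the greedy theorem, the $\PP_\pi$ are the nonempty faces. A face is determined by its tight sets and a preorder by its ideals, and both correspondences reverse inclusions. By Proposition~\ref{prop:ideals}, $\preceq_\pi$ therefore depends only on $\PP_\pi$, and $\PP_\pi\subseteq\PP_{\pi'}$ if and only if $\preceq_\pi$ is contained in $\preceq_{\pi'}$. Each cycle preorder occurs: take the smallest face containing the point of Lemma~\ref{lem:point}. The dimension was computed above.

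(1) If $\PP_\pi\subseteq\PP_{\pi'}$, then $h_{\pi'}$ is nondecreasing for $\preceq_\pi$. So it attains its maximum over $C_e$ at each vertex of $M_e(\pi)$, that is, $M_e(\pi)\subseteq M_e(\pi')$.

Assume these inclusions. Then $T$ is adapted to $\pi'$ too. With $d=h_\pi$, the leading term of $(t^{-d_v})\cdot b_e(\pi')$ as $t\to0$ is $b_e(\pi)$. These leading terms are independent, so the limit of $\GG_{\pi'}$ is $\GG_\pi$.

If $\GG_\pi$ is a degeneration of $\GG_{\pi'}$, then $\mu_\pi\ge\mu_{\pi'}$ by semicontinuity, and $\PP_\pi\subseteq\PP_{\pi'}$.

For the second line, equal faces have equal feet by the first line. Equal feet give equal bases, and equal spaces give equal polytopes.

(3) The trivial level structure has one class, so $\dim\PP(G)=n-1$. Each facet is of the form $F_I$, and $F_I=\PP_\pi$ for $\pi=(I,V\setminus I)$. This face is a facet if and only if $I$ and $V\setminus I$ are its classes. By Proposition~\ref{prop:ideals}, $I$ is a class if and only if $G[I]$ is $2$-edge-connected. In that case $G_2=G/I$. Each edge of $G-I$ lies on a cycle of $G/I$, and each cycle of $G/I$ meets at most one component of $G-I$. So $V\setminus I$ is a class if and only if $G-I$ is connected. The facet determines the pair $\{I,V\setminus I\}$, and $F_I\ne F_{V\setminus I}$ because $q(I)$ is not constant on $\PP(G)$. \qed

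\subsection{Examples}
If $G$ is a cycle, the only foot is the last part $\pi_r$. So $\GG_\pi$ depends only on $\pi_r$, and the face poset is that of a simplex. For $K_4$, the facets are given by the four vertices and the four triangles. The polytope is a truncated tetrahedron, so the $75$ level structures give exactly $12+18+8+1=39$ residue spaces.

\section{Switches}\label{sec:switch}

Let the two new edges of a switch take the names of the old ones. Then the switch changes neither the edge sets of the cycles nor their vertex sets. Hence it takes blocks to blocks and preserves the function $g(\cdot)$. Together with Lemma~\ref{lem:blocks}, this proves the ``if'' parts of Theorems~\ref{thm:lattice} and~\ref{thm:rigid}. Primes will refer to a second graph $G'$.

\begin{prop}\label{prop:switch}
Let $G$ and $G'$ be blocks on the same vertex set $V$. Assume that they have the same modular pairs, and that $g(I)=g'(I)$ whenever $|I|=2$. Then a sequence of switches takes $G$ to $G'$.
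\end{prop}

A \emph{proper cut} of a block is a partition $V=X\sqcup Y$ with $e(X,Y)=2$ and $|X|,|Y|\ge2$. Both sides of a proper cut are connected, and its two edges have four distinct ends. The next two lemmas have the hypotheses of the proposition.

\begin{lemma}\label{lem:cut1}
If $G\ne G'$, then $G$ or $G'$ has a proper cut.
\end{lemma}

\begin{lemma}\label{lem:cut2}
A proper cut $(X,Y)$ of $G'$ becomes a proper cut of $G$ after some switches of $G$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
We use induction on $n$. Switches are reversible and preserve the hypotheses. By the lemmas, we may thus assume that $G$ and $G'$ have a common proper cut $(X,Y)$. Shrink $X$ to a vertex $*$. The graphs $G/X$ and $G'/X$ are smaller blocks. The genus function of $G/X$ takes the values $g(I)$ on $I\subseteq Y$ and $g(I\cup X)-g(X)$ on $I\cup\{*\}$. So $G/X$ and $G'/X$ have the same modular pairs. They have no parallel edges at $*$, so their genus functions agree on sets with two elements.

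By induction, switches take $G/X$ to $G'/X$. Each of them has one side inside $Y$. It therefore lifts to a switch of $G$ which keeps the cut $(X,Y)$ and leaves $G/Y$ unchanged. Doing the same on the other side, we reach $G/X=G'/X$ and $G/Y=G'/Y$. Now $G$ and $G'$ are equal or differ by the switch at $(X,Y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut1}]
Multiplicities of at least two agree in $G$ and $G'$. So $n\ge3$ and, by symmetry, we may assume that $u,v$ are joined by one edge in $G$ and by none in $G'$. Put $W\coloneqq V\setminus\{u,v\}$. In either graph, each component of $W$ is adjacent to both $u$ and $v$.

We claim that $G[W]$ is connected. Otherwise, write $W=A\sqcup B$ with nonempty parts and no edge of $G$ between them. By \eqref{eq:defect}, the pair $(A\cup\{u,v\},B\cup\{u,v\})$ is modular in $G$, hence in $G'$. By \eqref{eq:cross}, no edge of $G'$ joins $A$ to $B$. But then \eqref{eq:defect} gives $\delta'=1$ for this pair, a contradiction.

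By \eqref{eq:cross}, the pair $(V\setminus\{u\},V\setminus\{v\})$ is not modular in $G$. In $G'$ it has $\delta'=c'(W)-1$, so $G'[W]$ is disconnected. Now write $W=A\sqcup B$ with nonempty parts and no edge of $G'$ between them. The pairs $(A\cup\{u\},B\cup\{u\})$ and $(A\cup\{v\},B\cup\{v\})$ are modular in $G'$, hence in $G$. By the claim, some edge $f$ of $G$ joins $A$ to $B$. By \eqref{eq:cross}, it is a bridge of both $G-u$ and $G-v$.

Let $K$ and $L$ be the two components of $G[W]-f$. Each of $u,v$ has neighbors in exactly one of them. It is not the same one, since $f$ is not a bridge of $G$. So $f$ and $uv$ are the edges of a proper cut of $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut2}]
We have $g'-g'(X)-g'(Y)=1$, so at each vertex of $\PP(G')$ one of $X,Y$ is tight. By Lemma~\ref{lem:modular}, the same holds for $\PP(G)$. Thus $q(X)$ takes only the values $g(X)$ and $g-g(Y)$ on the vertices of $\PP(G)$.

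Take an edge $uv$ of $G$ with $u\in X$ and $v\in Y$. It has no parallel edge, for otherwise $G'$ would have two edges $uv$ as well. Take a cycle through it and let $I$ be the set of its other vertices. Then $\delta(I\cup\{u\},I\cup\{v\})=1$ by \eqref{eq:defect}. Hence two orders which begin with $I,u,v$ and with $I,v,u$, and otherwise agree, give vertices that differ by $\one_u-\one_v$. It follows that $g-g(X)-g(Y)=1$.

Shrinking the components of $G[X]$ and $G[Y]$ therefore gives a $2$-edge-connected graph of genus one. This is a cycle $X_1,Y_1,\dots,X_s,Y_s$. If $s\ge2$, the switch at the cut with side $Y_1\cup X_2$ joins $X_1$ to $X_2$ and $Y_1$ to $Y_2$, which lowers $s$. We repeat until $s=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lattice}}

For a block $G$, Theorem~\ref{thm:faces} shows that $\dim\PP(G)=n-1$ and that each $F_v\coloneqq F_{\{v\}}=\{q_v=0\}$ is a facet. We call these the \emph{coordinate facets}. Their normals form a circuit which spans the dual of the direction space of $\PP(G)$.

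For an arbitrary graph, the factors in Lemma~\ref{lem:blocks} thus correspond to the connected components of the matroid of facet normals. An isomorphism of lattice polytopes respects these components, so it restricts to isomorphisms between the factors. We may therefore assume that $G$ and $G'$ are blocks, necessarily with the same number $n$ of vertices.

For a facet $F_I$, put $s_I(q)\coloneqq q(I)-g(I)$. This is the only affine function that vanishes on $F_I$, is nonnegative on $\PP(G)$, and maps the integer points of the affine hull onto $\Z$. So the isomorphism turns the coordinate functions on $\PP(G')$ into functions $s_{I_1},\dots,s_{I_n}$, which separate points and have constant sum $g'$.

As the sum is constant, each vertex of $G$ lies in the same number $k\ge1$ of the sets $I_j$. As the functions separate points, two distinct vertices lie together in at most $k-1$ of them. Each $G[I_j]$ is connected, so
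\[
\sum_jg(I_j)=\sum_j\bigl(|E(G[I_j])|-|I_j|+1\bigr)\le(k-1)|E|-kn+n=(k-1)(g-1).
\]
Hence $g'=kg-\sum_jg(I_j)\ge g+k-1$. By symmetry $g\ge g'$, so $k=1$ and the $I_j$ are singletons.

The isomorphism is thus induced by a bijection of vertex sets. Since $g(I)$ is the minimum of $q(I)$ on $\PP(G)$, this bijection identifies the genus functions. Proposition~\ref{prop:switch} finishes the proof. \qed

\section{Proof of Theorem~\ref{thm:rigid}}

Until Section~\ref{sec:end}, $G$ and $G'$ are simple blocks. A set is called a forest if it induces one, and we identify an induced cycle with its vertex set. A shortest cycle through an edge is induced, so each edge lies on an induced cycle. By the greedy theorem,
\begin{equation}\label{eq:forest}
\bigcap_{v\in A}F_v\ne\emptyset\iff A\text{ is a forest}.
\end{equation}
In particular, any two coordinate facets meet.

\subsection{Indecomposable facets}
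An \emph{obstruction} in a polytope is a minimal family of facets with empty intersection. In a product, all the facets of an obstruction come from the same factor. A polytope is \emph{indecomposable} if its face lattice is not that of a product of two polytopes of positive dimension.

\begin{lemma}\label{lem:indec}
Any two facets of $\PP(G)$ are linked by a chain of overlapping obstructions. In particular, $\PP(G)$ is indecomposable.
\end{lemma}

\begin{proof}
By \eqref{eq:forest}, each induced cycle gives an obstruction. These link all the coordinate facets. Let $F_I$ be another facet. Choose an induced cycle $C$ through an edge leaving $I$, and put $R\coloneqq C\setminus I$. Since $g(I\cup R)>g(I)$, the facets $F_I$ and $F_v$, $v\in R$, have no common point. An obstruction among them contains $F_I$, because $R$ is a forest. It also contains some $F_v$.
\end{proof}

Let $n\ge4$. A \emph{deletion facet} is a facet $F_{V\setminus\{w\}}$ such that $G-w$ is a block; we abbreviate $F_{V\setminus\{w\}}$ to $F^w$. For every $w$, the face $F^w$ is a copy of $\PP(G-w)$, and it is disjoint from $F_w$. By Proposition~\ref{prop:ideals}, a facet $F_I$ with $2\le|I|\le n-2$ is a nontrivial product. By Lemma~\ref{lem:blocks}, so is a facet $F^w$ for which $G-w$ is not a block. Therefore:
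\begin{equation}\label{eq:types}
\text{an indecomposable facet is a coordinate facet or a deletion facet.}
\end{equation}

\subsection{Partners}
Two distinct facets are \emph{partners} if each vertex of the polytope lies on at least one of them. This notion detects the vertices of degree two.

\begin{lemma}\label{lem:partner}
Let $x\in V$.
\begin{enumerate}
\item If $\deg x=2$, then $F_x$ has two distinct partners or a partner disjoint from it. The latter holds, with partner $F^x$, when $G-x$ is $2$-edge-connected.
\item If $\deg x\ge3$, then $F_x$ has at most one partner, and this is a coordinate facet.
\item If $F_x$ has a partner disjoint from it, then $\deg x=2$ and this partner is $F^x$. If a facet $F^x$ has a partner disjoint from it, this partner is $F_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A_1,\dots,A_k$ be the $2-$edge-connected components of $G-x$. Shrinking them turns $G$ into a $2$-edge-connected graph of genus one, hence a cycle. So the $F_{A_i}$ are facets, and
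\[
q_x+\sum_i\bigl(q(A_i)-g(A_i)\bigr)=1\qquad\text{on }\PP(G).
\]
At a vertex, exactly one of these $k+1$ terms is nonzero. Thus each $F_{A_i}$ is a partner of $F_x$, disjoint from it if $k=1$.

(2) Let $F_J$ be a partner of $F_x$, and let $j\in J$ have a neighbor outside $J$. By \eqref{eq:cross} and Lemma~\ref{lem:modular}, $F^j$ misses $F_J$. So $F^j\subseteq F_x$, and in particular $j\ne x$. No cycle of $G-j$ passes through $x$. Otherwise, an order listing that cycle first, with $x$ at its end, and listing $j$ last would give a vertex of $F^j$ with $q_x>0$.

Fix three neighbors of $x$ and a spanning tree of $G-x$. Then $j$ lies on all three tree paths between these neighbors, and only one vertex does. So $j$ is determined by $x$. In a block, a proper subset with at least two elements has at least two elements with a neighbor outside it. Hence $J=\{j\}$.

(3) Let $F_J$ be a partner of $F_x$ disjoint from it. By (2) and \eqref{eq:forest}, $\deg x=2$. The pair $(J,\{x\})$ is not modular and $G[J]$ is connected, so $x\notin J$ and both neighbors of $x$ lie in $J$. Since $G-J$ is connected, $J=V\setminus\{x\}$. Finally, a partner of $F^x$ contains all the vertices of $F_x$, so it equals $F_x$.
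\end{proof}

When there is no vertex of degree two, we use the following fact, proved by the usual argument with a smallest fragment.

\begin{lemma}\label{lem:adjacent}
If all degrees in $G$ are at least three, there are adjacent vertices $w,z$ such that $G-w$ and $G-z$ are blocks.
\end{lemma}

\begin{proof}
If no two vertices disconnect $G$, any edge will do. Otherwise, choose a disconnecting pair $\{a,b\}$ and a component $A$ of $G-a-b$ with $|A|$ as small as possible. Put $B\coloneqq V\setminus(A\cup\{a,b\})$. The degree condition gives $|A|\ge2$, so $A$ contains an edge. It suffices to show that no disconnecting pair $\{w,t\}$ has $w\in A$.

If $t\notin B$, then $(B\cup\{a,b\})\setminus\{t\}$ is connected. So some component of $G-w-t$ lies in $A\setminus\{w\}$, against minimality.

Suppose $t\in B$. No component of $G-w-t$ lies in $A$, by minimality. None lies in $B$, as $t$ would then be a cut vertex. Thus $a$ and $b$ lie in different components. A component of $G[A\setminus\{w\}]$ is then adjacent to at most one of $a,b$. So it is a component of $G-w-a$ or of $G-w-b$, again against minimality.
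\end{proof}

\subsection{Recognizing the facets}
Let $\varphi$ be an isomorphism from the face lattice of $\PP(G)$ to that of $\PP(G')$. Comparing dimensions, both graphs have $n$ vertices.

\begin{prop}\label{prop:coordinate}
The map $\varphi$ takes coordinate facets to coordinate facets.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=3$ there are no other facets, so let $n\ge4$. Both polytopes have $n$ coordinate facets, so we are free to replace $\varphi$ by $\varphi^{-1}$.

If $x$ has degree two, with neighbors $a$ and $b$, then \eqref{eq:mu} identifies $F_x$ with $\PP(G-x+ab)$. If $x$ lies on no triangle, then $G-x+ab$ is a simple block. If $x$ lies on a triangle, then $G-x$ is a simple block.

By a \emph{reduction facet at $w$} we mean either a deletion facet $F^w$, or the facet $F_w$ when $w$ has degree two and lies on no triangle. Such a facet $F$ is a copy of $\PP(H)$ for a simple block $H$ on $V\setminus\{w\}$, so it is indecomposable. The coordinate facets of $\PP(H)$ are the $F\cap F_v$ for $v\ne w$. Each of them lies in exactly two facets of $\PP(G)$, namely $F$ and $F_v$. The induction hypothesis therefore gives:
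\begin{itemize}
\item[$(*)$] If $\varphi$ takes a reduction facet at $w$ to a reduction facet at $w'$, then it takes $\{F_v\mid v\ne w\}$ onto $\{F'_{v'}\mid v'\ne w'\}$.
\end{itemize}

\smallskip
\emph{Case 1: one of the graphs, say $G$, has a vertex $x$ of degree two on no triangle.} By \eqref{eq:types}, $\varphi(F_x)$ is a coordinate facet or a deletion facet.

Suppose it is a deletion facet $F'^{\,u}$. Let $C$ be an induced cycle through $x$. By $(*)$, the facets $F_v$ for $v\in C\setminus\{x\}$ go to the facets $F'_{v'}$ for $v'$ in some set $R\subseteq V'\setminus\{u\}$. By \eqref{eq:forest}, $R$ is a forest. The sets $R$ and $V'\setminus\{u\}$ are tight at a common vertex, so these facets and $F'^{\,u}$ have a common point. This contradicts $\bigcap_{v\in C}F_v=\emptyset$.

Hence $\varphi(F_x)=F'_y$ for some $y$, and $\deg y=2$ by Lemma~\ref{lem:partner}. If $y$ lies on no triangle, we conclude by $(*)$. Otherwise, $F'^{\,y}$ is a deletion facet and a disjoint partner of $F'_y$. By Lemma~\ref{lem:partner}(3), its preimage is $F^x$. Being indecomposable, $F^x$ is a deletion facet, and we conclude by $(*)$ again.

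\smallskip
\emph{Case 2: Case 1 does not apply, and $G$ has a vertex $x$ of degree two.} Then $x$ lies on a triangle $xab$, and $F^x$ is a deletion facet with disjoint partner $F_x$. If $\varphi(F^x)$ is a deletion facet $F'^{\,u}$, then $\varphi(F_x)=F'_u$ by Lemma~\ref{lem:partner}(3), and we conclude by $(*)$.

Otherwise $\varphi(F^x)=F'_u$ for some $u$, by \eqref{eq:types}. Lemma~\ref{lem:partner}(3) then gives $\deg u=2$ and $\varphi(F_x)=F'^{\,u}$. The vertex $u$ lies on a triangle as well.

Now $F_x$ is the Minkowski sum of $\PP(G-x)$ and the segment $[\one_a,\one_b]$, so its normal fan refines that of $\PP(G-x)$. The refinement is strict. Indeed, two orders that begin with $a,b$ and with $b,a$, and otherwise agree, give the same vertex of $\PP(G-x)$ but distinct vertices of the sum. So $F_x$ has more vertices than $F^x$. Likewise $F'_u$ has more vertices than $F'^{\,u}$. This is absurd, as $F_x\simeq F'^{\,u}$ and $F^x\simeq F'_u$.

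\smallskip
\emph{Case 3: all degrees in $G$ are at least three.} Take $w,z$ as in Lemma~\ref{lem:adjacent}. The deletion facets $F^w$ and $F^z$ are disjoint, by \eqref{eq:cross} and Lemma~\ref{lem:modular}. So their images are not both coordinate facets. By \eqref{eq:types}, we may assume that $\varphi(F^w)$ is a deletion facet. By $(*)$, $\varphi(F_v)$ is a coordinate facet for each $v\ne w$, in particular for $v=z$. Since $\varphi(F^z)$ is disjoint from $\varphi(F_z)$, it is not a coordinate facet, and so it is a deletion facet. A second use of $(*)$ shows that $\varphi(F_w)$ is a coordinate facet.
\end{proof}

We now identify $V'$ with $V$ so that $\varphi(F_v)=F'_v$ for all $v$. By \eqref{eq:forest}, $G$ and $G'$ have the same forests, and hence their induced cycles have the same vertex sets.

\begin{prop}\label{prop:all}
We have $\varphi(F_I)=F'_I$ for each facet $F_I$.
\end{prop}

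\begin{proof}
Let $\varphi(F_I)=F'_J$ with $|I|,|J|\ge2$. The facet $F'_J$ is the product of $\PP(G'[J])$ and another polytope. So each vertex of $F_I$ lies on a face $Q\subseteq F_I$ whose image is $\PP(G'[J])\times\{\text{vertex}\}$. Such a face has dimension $|J|-1$. Moreover, for $A\subseteq J$,
\begin{equation}\label{eq:Q}
Q\cap\bigcap_{v\in A}F_v\ne\emptyset\iff A\text{ is a forest}.
\end{equation}

By Proposition~\ref{prop:ideals}, $Q$ is a product over its classes, and the condition $q_v=0$ concerns only the class of $v$. An induced cycle $C\subseteq J$ is a minimal set for which the intersection in \eqref{eq:Q} is empty. It therefore lies in a single class of $Q$. Since $G'[J]$ is $2$-edge-connected, its induced cycles link all of $J$. So $J$ lies in one class. As $\dim Q=|J|-1$, the set $J$ is a class and the other classes are singletons. Thus the coordinates outside $J$ are constant on $Q$. Also, the classes of $Q$ refine those of $F_I$, so $J\subseteq I$ or $J\subseteq V\setminus I$.

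Suppose that $J\subseteq V\setminus I$. Choose $Q$ through a vertex at which both $I$ and $V\setminus J$ are tight. Then $V\setminus J$ is tight on all of $Q$. Let $C$ be an induced cycle of $G$ through an edge leaving $J$, and put $A\coloneqq C\cap J$. This is a forest, so \eqref{eq:Q} gives $q\in Q$ with $q(A)=0$. But then
\[
q\bigl((V\setminus J)\cup A\bigr)=g(V\setminus J)<g\bigl((V\setminus J)\cup A\bigr),
\]
which is impossible. Hence $J\subseteq I$, and $I=J$ by symmetry.
\end{proof}

\subsection{End of the proof}\label{sec:end}
Let $G$ and $G'$ be simple blocks, identified as above. By Proposition~\ref{prop:all}, the two polytopes have the same facet normals, with the same incidences. So they have the same normal fan. The faces $F_I$ and $F_J$ meet exactly when $-\one_I$ and $-\one_J$ lie in a common cone of this fan. By Lemma~\ref{lem:modular}, the two graphs thus have the same modular pairs. Both genus functions vanish on sets with two elements, so Proposition~\ref{prop:switch} shows that $G$ and $G'$ differ by switches. Consequently $\PP(G)=\PP(G')$. The map $\varphi$ fixes every facet, so it is the identity.

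For arbitrary simple graphs, we use the products of Lemma~\ref{lem:blocks}. By Lemma~\ref{lem:indec}, two facets come from the same factor if and only if they are linked by a chain of overlapping obstructions. So $\varphi$ matches the factors. The faces of the form $\PP(B)\times\{\text{vertex}\}$ are the minimal nonempty intersections of facets coming from the other factors. Hence $\varphi$ preserves them, and matched factors have isomorphic face lattices. The case of blocks now applies. \qed

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:rigid} fails when parallel edges are allowed, even if all multiplicities are at most two. A triangle with one doubled edge is a block, and its residue polytope is a trapezoid. A path of two doubled edges has two blocks, and its residue polytope is a square. We do not classify non-simple graphs up to isomorphism of abstract face lattices.

For such graphs, besides Theorem~\ref{thm:lattice}, we do get the exact answer for normal fans. Two blocks on $V$ have the same normal fan if and only if they differ by switches after each multiplicity above two is lowered to two. Indeed, by Lemma~\ref{lem:modular}, the fan and the modular pairs determine each other. By \eqref{eq:defect} and \eqref{eq:cross}, lowering multiplicities in this way does not change the modular pairs. Afterwards $g(\{u,v\})=\delta(\{u\},\{v\})\in\{0,1\}$ is determined by them, and Proposition~\ref{prop:switch} applies.
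\end{remark}

\end{document}
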